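\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\arrival}{\textsc{Arrival}\xspace}
\newcommand{\garrival}{\textsc{Multi-Arrival}\xspace}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\sched}{\mathcal{S}}

\title{ARRIVAL by halving intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\arrival asks where a token ends up in a digraph whose vertices forward it along their two out-arcs in turn, and \garrival asks the same for many tokens.
Ghorbani, Lopes, and Mnich solved \garrival with $n$ vertices and up to $2^n$ tokens in time $2^{\bigO(n^{1/3}\log^{2/3}n)}$.
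Fan and Kim then solved \arrival in polynomial time, by computing fixed points of discounted piecewise linear maps.

We give a short combinatorial proof that \garrival can be solved in polynomial time.
We cut the departures of every vertex into intervals, and send the first half of each interval along one arc and the second half along the other.
Such a network is evaluated quickly by pushing flow along paths and cycles.
Every vertex then halves the interval in which it stopped, and we repeat.
A comparison argument in the manner of Fan and Kim shows that most repetitions give the correct answer.
The algorithm only adds, subtracts, compares and halves integers, and the proof uses no outside result.
\end{abstract}

\noindent\textbf{Keywords.} ARRIVAL, switching flows, rotor-routing, binary search, polynomial-time algorithms

\section{Introduction}
\label{sec:introduction}

A deterministic process can be easy to describe and still run for too long to be followed step by step.
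\arrival, introduced by Dohrau, G\"artner, Kohler, Matou\v{s}ek, and Welzl~\cite{DGKMW17}, is a small example.
A token walks through a digraph until it meets one of two terminals.
Every other vertex has two out-arcs and alternates between them on successive visits, and we have to name the terminal at which the walk ends.
The walk can be exponentially long, but Dohrau et al.\ showed that the problem lies in $\mathsf{NP}\cap\mathsf{coNP}$.
In the generalisation \garrival~\cite{Hoang22,Has25}, there are $t^+$ tokens, with $t^+$ written in binary, and we ask how many of them end at each terminal.

G\"artner, Haslebacher, and Hoang~\cite{GHH21} solved \arrival on $n$ vertices in time $n^{\bigO(\sqrt n)}$.
Haslebacher~\cite{Has25} reached the same bound by a recursion, and he reduced \garrival to finding approximate fixed points of $\ell_1$-contractions.
Ghorbani, Lopes, and Mnich~\cite{GLM26} combined a recursion on groups of vertices with approximate $\ell_1$-centerpoints.
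Their main theorem solves \garrival with $t^+\le 2^n$ deterministically in time $2^{\bigO(n^{1/3}\log^{2/3}n)}$.

Soon afterwards, Fan and Kim~\cite{FK26a} gave a polynomial-time algorithm for \arrival.
It is the simplest earlier route to this bound that we know, and the work closest to ours.
Two general results now apply as well: fixed points of $\ell_1$-contractions can be approximated in polynomial time~\cite{FK26b,L1}, and Tarski fixed points can be found in quasi-polynomial time~\cite{CGLY26}.

\subsection{Our contributions}

We give an elementary proof of the main theorem of Ghorbani et al.~\cite{GLM26}, in the following stronger form.

\begin{theorem}
\label{thm:main}
\garrival with $n$ vertices and $t^+$ tokens can be solved deterministically with $\bigO(n^4(n+\log t^+)^2)$ operations on integers of $\bigO(n+\log t^+)$ bits.
In particular, \arrival and \garrival with $t^+\le 2^n$ can be solved in time polynomial in $n$, and hence in time $2^{\bigO(n^{1/3}\log^{2/3}n)}$.
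\end{theorem}

The contribution is the simplicity of the proof.
It consists of a bound on the number of moves, a greedy flow computation and one application of the triangle inequality.
It needs no fractional flows, no fixed point theorem and no linear algebra.

\paragraph{Paper outline.}
Section~\ref{sec:overview} describes the idea and compares it with that of Fan and Kim.
Sections~\ref{sec:preliminaries} and~\ref{sec:problem} fix the notation and the problem.
Section~\ref{sec:schedules} introduces schedules and computes their flows, Section~\ref{sec:comparing} compares these flows with the true one, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\section{Overview}
\label{sec:overview}

\paragraph{Sending tokens in batches.}
The simulation of \garrival is slow because a vertex changes its out-arc after every departure.
We therefore reorder the departures.
Every vertex cuts its possible departure numbers into a few intervals.
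Within an interval, it first makes all the departures along its first arc, and then all those along its second arc (Table~\ref{tab:schedule}).
Now the out-arcs change only a few times in total.
Between two changes, any amount of flow can be pushed along a path or around a cycle in one step (Lemma~\ref{lem:push}).

\begin{table}[ht]
\centering
\begin{tabular}{r|cccccccc|cccc|cc|cc}
departure &0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15\\ \hline
true arc &1&2&1&2&1&2&1&2&1&2&1&2&1&2&1&2\\
scheduled arc &1&1&1&1&2&2&2&2&1&1&2&2&1&2&1&2
\end{tabular}
\caption{A vertex with the intervals $[0,8)$, $[8,12)$, $[12,14)$ and $[14,16)$. At each vertical line, both rules have used each arc equally often. On an interval of length two, they coincide.}
\label{tab:schedule}
\end{table}

\paragraph{Learning from wrong answers.}
The reordered network may deliver the tokens to the wrong terminals.
If it does, then some vertex stops in the same interval as in the true run, and this interval has length at least four (Lemma~\ref{lem:compare}).
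We do not know which vertex this is, so every vertex halves the interval in which it stopped.
A wrong answer thus advances a binary search for the true number of departures of at least one vertex.
These searches have only polynomially many steps in total, so after enough rounds the correct answer is in the majority.

\paragraph{Relation to earlier work.}
We take the following plan from Fan and Kim~\cite{FK26a}: solve the network under a substitute rule that meets the true rule at certain departure numbers, compare the two solutions in the $\ell_1$-norm, and refine the substitute at the solution found.
Lemma~\ref{lem:compare} is our counterpart of their missing-period lemma, and the $\ell_1$-estimate behind both appears in the work of Haslebacher~\cite{Has25}.

The substitute of Fan and Kim splits the flow of a vertex evenly between its out-arcs, except on a few restored periods.
Its solution is fractional.
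They define this solution through a discount factor and Banach's theorem, compute it by following a path through a sequence of linear systems, control the bit lengths by determinant bounds, and prove a rounding lemma to recover the walk.

Our observation is that the substitute need not stay close to the true rule, provided that we refine it by halving.
So it can use one arc at a time, all flows are integral, and the four steps just listed are replaced by pushing along paths and cycles.
Such pushing is a classical device, for instance in rotor-routing~\cite{HLMPPW08} and in stable allocation~\cite{DM10}.
The price is a larger number of rounds.
For \arrival, we use $\bigO(n^6)$ operations on integers, while Fan and Kim use $\bigO(n^5)$ operations on rationals and also obtain the exact departure numbers.

\section{Preliminaries}
\label{sec:preliminaries}

Digraphs may have loops and parallel arcs, and logarithms are binary.
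For integers $a<a'$, the \emph{interval} $[a,a')$ is the set $\{a,\dots,a'-1\}$.
It has \emph{length} $a'-a$ and \emph{endpoints} $a$ and $a'$.
An \emph{operation} is an addition, subtraction, comparison or halving of integers, or a step of list handling.

We order vectors entrywise.
Two vectors $\mathbf p,\mathbf q\in\mathbb Z^2$ are \emph{comparable} if $\mathbf p\le\mathbf q$ or $\mathbf q\le\mathbf p$, and in this case
\begin{equation}
\label{eq:comparable}
|p_1-q_1|+|p_2-q_2|=|(p_1+p_2)-(q_1+q_2)|.
\end{equation}

\section{The \garrival problem}
\label{sec:problem}

We use the model of~\cite{Has25,GLM26}.
An instance has a digraph $(V,E)$ on $n$ vertices, each with an ordered list of at most two out-arcs, and a set $T\subseteq V$ of \emph{terminals} that can be reached from every vertex.
There are $t^+\ge1$ tokens, which start on terminals that have an out-arc.
In an opening step, each of these terminals deals its tokens to its out-arcs in turn, beginning with the first arc.
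After that, a token on a terminal stays where it is.
A \emph{move} takes a token from a non-terminal along an out-arc, and every non-terminal uses its out-arcs in turn, again beginning with the first.
A \emph{run} makes moves, in any order, for as long as this is possible.
The task is to compute the number of tokens on each terminal at the end of a run.

The opening step amounts to halving and rounding, so we carry it out and let $b_v$ be the number of tokens that are then on the vertex $v$.
We delete the out-arcs of the terminals, and we give a parallel arc to every non-terminal that has only one out-arc.
This does not affect where the tokens go.
Now every vertex $v$ of $U:=V\setminus T$ has exactly two out-arcs $e^1_v$ and $e^2_v$, and there are no other arcs.
\arrival is the case of two terminals and one token, where $b_v=1$ at the origin of the walk.

For a function $y\colon E\to\N_0$, the \emph{outflow} and the \emph{inflow} of a vertex $v$ are
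\[
y^+(v):=\sum_{e\text{ leaves }v}y(e)
\qquad\text{and}\qquad
y^-(v):=b_v+\sum_{e\text{ enters }v}y(e).
\]
Note that the inflow includes the $b_v$ initial tokens.
The \emph{profile} of a finite sequence of moves is the function that counts the moves along each arc.
We put
\[
m:=n+1+\lceil\log t^+\rceil\qquad\text{and}\qquad N:=2^m.
\]
Bounds of the following kind are standard~\cite{DGKMW17,GHH21,Has25}.

\begin{lemma}
\label{lem:bound}
The profile $z$ of a finite sequence of moves satisfies $z^+(v)\le z^-(v)<N$ for all $v\in V$.
In particular, every run is finite.
\end{lemma}
\begin{proof}
The difference $z^-(v)-z^+(v)$ counts the tokens left on $v$, so it lies between $0$ and $t^+$.
For a terminal $w$, this gives $z^-(w)\le t^+$.
For an arc $e$ from $v$ to any vertex $w$, alternation gives $z^+(v)\le 2z(e)+1\le 2z^-(w)+t^+$, and hence
\[
z^-(v)+2t^+\le 2\bigl(z^-(w)+2t^+\bigr).
\]
Applying this along a path of at most $n-1$ arcs from $v$ to $T$ yields $z^-(v)\le 2^{n-1}\cdot 3t^+<N$.
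\end{proof}

For the analysis, we fix a run and let $x$ be its profile.
With $\mathbf s(j):=(\lceil j/2\rceil,\lfloor j/2\rfloor)$, we have
\begin{equation}
\label{eq:true}
x^+(v)=x^-(v)<N
\quad\text{and}\quad
\bigl(x(e^1_v),x(e^2_v)\bigr)=\mathbf s(x^+(v))
\qquad\text{for all }v\in U.
\end{equation}
So $x$ is a switching flow in the sense of Dohrau et al.~\cite{DGKMW17}.
Our goal is to compute $(x^-(t))_{t\in T}$.
The algorithm will not depend on the run that we fixed, so the proof also shows that all runs give the same answer.

\section{Schedules and their flows}
\label{sec:schedules}

We number the departures from a vertex by $0,1,2,\dots$, so that departure $j$ is the next one after $j$ departures have been made.

\begin{definition}[Schedules]
A \emph{schedule} $\sched$ gives every vertex $v\in U$ a partition of $[0,N)$ into intervals whose lengths are powers of two and at least two.
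The two halves of an interval are its \emph{batches}.
The departures in the lower batch are assigned to $e^1_v$, and those in the upper batch to $e^2_v$.
For $0\le j\le N$, the vector $\mathbf r_v(j)\in\N_0^2$ counts how many of the departures $0,\dots,j-1$ are assigned to $e^1_v$ and to $e^2_v$.
\end{definition}

The vectors $\mathbf r_v(j)$ and $\mathbf s(j)$ are both non-decreasing in $j$.
Every interval uses the two arcs equally often, and an interval of length two uses them in the true order.
Therefore
\begin{equation}
\label{eq:agree}
\mathbf r_v(j)=\mathbf s(j)\quad\text{if $j$ is an endpoint of an interval of $v$ or lies in one of length two.}
\end{equation}

In the flows of a schedule, a vertex that has made all of its $N$ departures keeps any further tokens.

\begin{definition}[Flows of a schedule]
A function $y\colon E\to\N_0$ is a \emph{flow of $\sched$} if
\[
y^+(v)=\min\{y^-(v),N\}
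\quad\text{and}\quad
\bigl(y(e^1_v),y(e^2_v)\bigr)=\mathbf r_v(y^+(v))
\qquad\text{for all }v\in U.
\]
It is \emph{correct} if $y^-(t)=x^-(t)$ for all $t\in T$, and \emph{wrong} otherwise.
\end{definition}

A flow of $\sched$ need not come from a sequence of token moves, and any one of them will do.

\begin{lemma}
\label{lem:push}
Given a schedule $\sched$ with $K$ intervals in total, one can compute a flow of $\sched$ with $\bigO(n(K+n))$ operations on integers of $\bigO(m)$ bits.
\end{lemma}
\begin{proof}
We start with $y=0$ and maintain, for all $v\in U$, the invariant
\[
y^+(v)\le\min\{y^-(v),N\}
\quad\text{and}\quad
\bigl(y(e^1_v),y(e^2_v)\bigr)=\mathbf r_v(y^+(v)).
\]
Call a vertex $v$ \emph{open} if $v\in U$ and $y^+(v)<N$.
Its \emph{surplus} is $y^-(v)-y^+(v)$, its \emph{active arc} is the arc assigned to departure $y^+(v)$, and its \emph{capacity} is the number of departures $j\ge y^+(v)$ in the batch that contains $y^+(v)$.

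While some open vertex $v$ has positive surplus, we follow the active arcs from $v$ until we reach a vertex that is not open or we close a cycle.
\begin{itemize}
\item In the first case, we have found a path.
We increase $y$ on all its arcs by the minimum of the surplus of $v$ and the capacities of the tails of these arcs.
\item In the second case, we increase $y$ on the arcs of the cycle, and only on these, by the minimum capacity of a vertex on the cycle.
\end{itemize}
Both steps preserve the invariant, since no capacity is exceeded and no surplus becomes negative.
Neither step increases the surplus of an open vertex, and a vertex that is not open never becomes open again.
Each step uses up one of the $2K$ batches, or it lowers the surplus of an open vertex to zero, where it stays while the vertex is open.
So there are at most $2K+n$ steps.
At the end, every $v\in U$ has $y^+(v)=N$ or $y^+(v)=y^-(v)$, and with the invariant this says that $y$ is a flow of $\sched$.

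If we store the intervals of each vertex in a sorted list, with a pointer to the current batch, then a step takes $\bigO(n)$ operations.
All values are at most $nN+t^+$, so they have $\bigO(m)$ bits.
\end{proof}

\section{Comparing a flow with the run}
\label{sec:comparing}

The next lemma shows that a wrong flow locates one of the true departure numbers.

\begin{lemma}
\label{lem:compare}
If $y$ is a wrong flow of a schedule $\sched$, then some vertex $v\in U$ has an interval of length at least four that contains both $x^+(v)$ and $y^+(v)$.
\end{lemma}
\begin{proof}
Suppose that there is no such vertex, and let $v\in U$.
We claim that $\mathbf s(x^+(v))$ and $\mathbf r_v(y^+(v))$ are comparable.
Let $[a,a')$ be the interval of $v$ that contains $x^+(v)$.
By~\eqref{eq:agree} and monotonicity, there are three cases.
\begin{itemize}
\item If $y^+(v)<a$, then $\mathbf r_v(y^+(v))\le\mathbf r_v(a)=\mathbf s(a)\le\mathbf s(x^+(v))$.
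\item If $y^+(v)\ge a'$, then $\mathbf r_v(y^+(v))\ge\mathbf r_v(a')=\mathbf s(a')\ge\mathbf s(x^+(v))$.
\item Otherwise, the interval contains $y^+(v)$ and so has length two.
Then $\mathbf r_v(y^+(v))=\mathbf s(y^+(v))$, and any two values of $\mathbf s$ are comparable.
\end{itemize}
This proves the claim, and~\eqref{eq:comparable} gives
\[
|x(e^1_v)-y(e^1_v)|+|x(e^2_v)-y(e^2_v)|=|x^+(v)-y^+(v)|\le|x^-(v)-y^-(v)|.
\]
The inequality holds because $x^+(v)=x^-(v)<N$ and $y^+(v)=\min\{y^-(v),N\}$.

Now we group the arcs first by their heads, using the triangle inequality, and then by their tails:
\[
\sum_{v\in V}|x^-(v)-y^-(v)|\;\le\;\sum_{e\in E}|x(e)-y(e)|\;\le\;\sum_{v\in U}|x^-(v)-y^-(v)|.
\]
The terminals occur on the left but not on the right, so their terms vanish.
Hence $y$ is correct, a contradiction.
\end{proof}

\section{Finishing the proof}
\label{sec:proof}

\begin{algorithm}[ht]
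\caption{Halve-Intervals.}
\label{alg:main}
\begin{algorithmic}[1]
\Require A \garrival instance, in the form of Section~\ref{sec:problem}.
\Ensure The number of tokens that end at each terminal.
\State Let $\sched$ give every $v\in U$ the single interval $[0,N)$
\For{$2nm$ rounds}
  \State Compute a flow $y$ of $\sched$ by Lemma~\ref{lem:push}, and record the vector $(y^-(t))_{t\in T}$
  \For{every $v\in U$ such that $y^+(v)$ lies in an interval of $v$ of length at least four}
    \State Replace this interval of $v$ by its two halves
  \EndFor
\EndFor
\State \Return the vector that was recorded most often
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We run Algorithm~\ref{alg:main}.
For each $v\in U$, consider the interval of $v$ that currently contains $x^+(v)$.
Its length starts at $2^m$, never grows and never drops below two, so it is halved fewer than $m$ times.
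By Lemma~\ref{lem:compare}, every round with a wrong flow halves this interval for at least one $v\in U$.
So fewer than $nm$ of the $2nm$ rounds have a wrong flow.
All other rounds record $(x^-(t))_{t\in T}$, and the algorithm returns this vector.

A round creates at most $n$ additional intervals, so every schedule has $K=\bigO(n^2m)$ intervals.
By Lemma~\ref{lem:push}, a round takes $\bigO(n^3m)$ operations, and all rounds together take $\bigO(n^4m^2)$.
Comparing all pairs of recorded vectors takes another $\bigO(n^3m^2)$ operations.
All integers have $\bigO(m)$ bits, and $m=\bigO(n+\log t^+)$.

If $t^+\le2^n$, and in particular for \arrival, then $m\le 2n+1$.
So the algorithm makes $\bigO(n^6)$ operations on integers of $\bigO(n)$ bits, and its run time is $n^{\bigO(1)}\le 2^{\bigO(n^{1/3}\log^{2/3}n)}$.
\end{proof}

\end{document}
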